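\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\VaR}{VaR}
\DeclareMathOperator{\CVaR}{CVaR}
\DeclareMathOperator{\cert}{cert}
\DeclareMathOperator{\disc}{disc}
\allowdisplaybreaks

\title{Risk-Averse Submodular Maximization without Portfolios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conditional value at risk (CVaR) of a stochastic monotone submodular set function is inapproximable in general, so the known $(1-1/e)$-approximation algorithms return a portfolio of sets. We show that one set suffices when the items are independent, or independent given a scenario with constantly many values. For any fixed risk level and $\eps>0$, and under any matroid constraint, we find in polynomial time a single feasible set with CVaR at least $(1-1/e)\mathrm{OPT}-\eps$. The ratio is optimal. Our guarantee holds for the whole distribution: we compute a menu of $2^{O(1/\eps)}$ feasible sets such that $1-1/e$ times the value of any feasible set is stochastically dominated, up to $\eps$, by the value of a set on the menu. We also consider influence maximization in the independent cascade model, with seeds chosen from a candidate set. There, one seed set evaluated at risk level $\beta$ can achieve a constant fraction of the optimum at level $\alpha$ if $\beta>\alpha^{1-1/e}$, and this is NP-hard if $\beta<\alpha^{1-1/e}$.
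\end{abstract}

\section{Introduction}

Placing sensors, dispatching vehicles and seeding a social network are standard examples of \emph{submodular maximization}. In each of them, the value $Y(S)$ of the chosen set $S$ is random: sensors break, vehicles are delayed, and messages are not passed on. The expectation $\E Y(S)$ is again submodular, and it can be maximized over a matroid within the optimal ratio
\[
\gamma:=1-1/e
\]
\cite{CCPV,AN,Feige}. A large expectation, however, offers no protection against bad outcomes.

A \emph{risk-averse} decision maker looks at the lower tail of $Y=Y(S)$. For a risk level $\alpha\in(0,1)$, the \emph{value at risk} and the \emph{conditional value at risk} are
\begin{equation}\label{eq:cvar}
\VaR_\alpha(Y)=\max\{\tau:\Pr[Y<\tau]\le\alpha\},\qquad
\CVaR_\alpha(Y)=\max_{\tau}\Big\{\tau-\frac1\alpha\E[\tau-Y]_+\Big\},
\end{equation}
where $[x]_+=\max\{x,0\}$. The second maximum is attained at $\tau=\VaR_\alpha(Y)$, and it equals the mean of the worst $\alpha$-fraction of the outcomes \cite{RU}. As is customary, we regard $\alpha$ as a constant.

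Maehara \cite{Maehara} proved that the CVaR of a stochastic submodular set function admits no multiplicative approximation. In response, Ohsaka and Yoshida \cite{OY} enlarged the solution space to \emph{portfolios}, that is, distributions over feasible sets. Wilder \cite{Wilder} obtained the ratio $\gamma$ for portfolios, and Soma and Yoshida \cite{SY} obtained it online. The value of a portfolio is the \emph{average} value of its sets in the same scenario. A decision maker who can deploy only one of these sets does not inherit the guarantee.

Zhou and Tokekar \cite{ZT} therefore returned to single sets. Their guarantee has an additive loss of order $1/\alpha-1$ times the range of the objective, unless the objective is nearly modular. Yet their applications have a structure that the general hardness result does not address: the items are random \emph{independently of each other}. This is also the standard model for maximizing the expectation \cite{AN}. We ask whether portfolios are needed in this model.

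\subsection{Our contributions}

\paragraph{Independent items.}
They are not. Suppose that each item $i$ produces an independent random outcome $X_i$, and that $Y(S)\in[0,1]$ is a monotone submodular function of the outcomes of the items in $S$. The function may depend on a common random scenario with constantly many values. For any matroid constraint and any fixed $\eps>0$, we find in polynomial time a feasible set $S$ such that
\[
\CVaR_\alpha(Y(S))\ \ge\ \Big(1-\frac1e\Big)\CVaR_\alpha(Y(O))-\eps
\qquad\text{for every feasible }O.
\]
To our knowledge, no constant ratio with an arbitrarily small additive error was known for this problem. The ratio $\gamma$ is optimal, and the bound on the number of scenarios cannot be dropped (Remark~\ref{rem:tight}).

We derive this from a statement that mentions no risk measure (Theorem~\ref{thm:main}). We compute a menu of $2^{O(1/\eps)}$ feasible sets such that, for every feasible $O$, some $S$ on the menu satisfies
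\[
\Pr\big[Y(S)\ge\gamma t-\eps\big]\ \ge\ \Pr\big[Y(O)\ge t\big]-\eps\qquad\text{for all }t\text{ simultaneously.}
\]
Thus the classical ratio for expectations holds in the sense of first-order stochastic dominance. The same menu serves CVaR, value at risk, and every monotone Lipschitz utility function, concave or not. The exponent of the running time is triply exponential in $\mathrm{poly}(1/\eps)$, so the result settles approximability but does not give a practical method.

\paragraph{Influence maximization.}
Cascades in a network correlate the contributions of the seeds. For the independent cascade model \cite{KKT} with a candidate set of seeds, we locate the threshold at which one seed set becomes useful (Theorem~\ref{thm:im}). If $\beta>\alpha^{\gamma}$, a greedy algorithm finds a seed set whose $\CVaR_\beta$ is a constant fraction of the optimal $\CVaR_\alpha$. If $\beta<\alpha^\gamma$, even the ratio $n^{-1+\zeta}$ is NP-hard, for every $\zeta>0$.

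\subsection{Our techniques}

For fixed $\tau$, the objective in \eqref{eq:cvar} is a submodular function minus a large constant, so approximating that function does not help. We compare distributions instead.

Given a function $g$ and a set $B$, submodularity bounds the value of $O$ by $g(B)+\sum_{i\in O}g(X_i\mid B)$. We call the minimum of this bound over constantly many random sets $B$ a \emph{certificate}. We sample the sets $B$ from a fractional solution $y$, and look for $y$ such that
\[
\text{value of }O\ \le\ \text{certificate of }O\ \approx\ \text{certificate of }y\ \lesssim\ \gamma^{-1}\cdot\text{value of }y.
\]

The last step is our main lemma. It says that \emph{every} $y$ certifies its own value within the factor $\gamma$, with high probability and not only in expectation. A sample from $y$ contains a good set $B$, by the identity behind non-oblivious local search \cite{FW,Zhang}. That set depends on the sample. We replace it by an independent one using the Cauchy--Schwarz argument that finds complete partite subhypergraphs in dense hypergraphs \cite{Erdos}.

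The middle step is an approximate equality in distribution. Following Li and Deshpande \cite{LD}, we reduce it to matching finitely many Laplace transforms. These depend on $y$ through the sets $B$, and they also depend on the unknown set $O$. We resolve both difficulties by online learning, in the spirit of the boosting construction of indistinguishable models \cite{TTV}. The learner needs $O(\log n)$ rounds and one bit of information about $O$ per round, so all these bits can be guessed.

This argument requires items with small marginal values. We reduce the general case to that one by two short runs of residual random greedy \cite{BFNS}.

\subsection{Related work}

The portfolio algorithms of \cite{Wilder,SY} allow arbitrary distributions, while we restrict the distribution and return one set. Besides \cite{ZT}, work on the CVaR of single sets includes an exact method without a polynomial time bound \cite{WK}. Chance-constrained submodular maximization \cite{Doerr} concerns random costs and a deterministic objective.

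For \emph{sums} of independent random variables, approximation schemes are known for broad classes of utility functions \cite{LD,LY,BK}. They use the fact that a sum is described by a few additive statistics of its terms. Our certificates supply such statistics for submodular functions. For deterministic items and constantly many scenarios, the ratio $\gamma-\eps$ follows from the multi-objective algorithm of Chekuri, Vondr\'ak and Zenklusen \cite{CVZ}, whose rounding we use. The upper bounds in our certificates go back to \cite{NWF}.

Our algorithm for cascades rests on the submodularity of the entropic risk of the spread. This is a reformulation of a percolation inequality of van den Berg and Kahn \cite{vdBK,vdBHK}. Our contribution there is the algorithmic consequence and the matching lower bound.

\subsection{Organization of this paper}

Section~\ref{sec:pre} defines the model. Section~\ref{sec:light} treats items with small marginal values, and Section~\ref{sec:general} removes this restriction. Section~\ref{sec:im} deals with cascades. All proofs not given in these sections are in the Appendix.

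\section{Preliminaries}\label{sec:pre}

We write $[m]=\{1,\dots,m\}$ and $f(A\mid B)=f(A\cup B)-f(B)$. A set function $f$ is \emph{monotone submodular} if $f(A\mid B)\ge f(A\mid B')\ge0$ whenever $B\subseteq B'$.

Let $V$ be a set of $n\ge2$ items, and let $\mathcal M=(V,\mathcal I)$ be a matroid given by an independence oracle. We call its independent sets \emph{feasible}. Item $i$ has a random \emph{outcome} $X_i\subseteq U$, where $U$ is a finite universe, and $X_S=\bigcup_{i\in S}X_i$. There are monotone submodular functions $f_1,\dots,f_\nu:2^U\to[0,1]$ and a random \emph{scenario} $z\in[\nu]$. The variables $z$ and $X_i$, $i\in V$, are mutually independent, and
\[
Y(S)=f_z(X_S).
\]
We can sample $z$ and each $X_i$, and evaluate each $f_s$ on unions of sampled outcomes, in unit time. The size of $U$ plays no role.

For example, $X_i\in\{\emptyset,\{i\}\}$ models failing items, and a random region $X_i$ models uncertain coverage. Random weights are modeled by letting $U$ consist of item--weight pairs. The law of $X_i$ may also depend on the scenario: take $\nu$ copies of $U$, and let $f_s$ read only the $s$-th copy.

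For random variables $Y$ and $Y'$, we write $Y\succeq_\eta Y'$ if
\[
\Pr[Y\ge t-\eta]\ge\Pr[Y'\ge t]-\eta\qquad\text{for all real }t.
\]
The errors $\eta$ add up along a chain of such relations.

We check this relation with smooth tests. Assume that $1/\eps\ge2$ is an integer. Let $\chi(x)=3x^2-2x^3$ on $[0,1]$, extended by $0$ to the left and by $1$ to the right. Let $\Phi$ consist of the functions $\phi_j(x)=\chi(x/\eps-j+1)$ for $j\in[1/\eps]$. Each $\phi\in\Phi$ is nondecreasing and $(2/\eps)$-Lipschitz, has a $(6/\eps^2)$-Lipschitz derivative, and equals $1$ on $[1,\infty)$.

\begin{lemma}\label{lem:test}
Let $Y,Y'\in[0,1]$ and $\eta\ge2\eps$. If $\E\phi(Y)\ge\E\phi(Y')-\eta$ for all $\phi\in\Phi$, then $Y\succeq_\eta Y'$.
\end{lemma}
\begin{proof}
Only $t\in[\eps,1]$ needs checking. For $j=\lfloor t/\eps\rfloor$, we have $\Pr[Y'\ge t]\le\E\phi_j(Y')$ and $\E\phi_j(Y)\le\Pr[Y\ge t-2\eps]$.
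\end{proof}

\section{CVaR Maximization with Light Items}\label{sec:light}

In this section, we are given a matroid on a set $L$ of at most $n$ independent items. Let $P$ be the convex hull of its feasible sets. The value of a set $I$ is $g(X_I)$, where $g:2^U\to[0,1]$ is a \emph{random} monotone submodular function that is independent of the items and that we can sample. Put
\[
d_i=\E\big[g(X_i\mid\emptyset)\,\big|\,g\big].
\]
The law of $g$ is arbitrary, subject to the following condition with constants $C\ge1$ and $\delta>0$.

\begin{assumption}[$(C,\delta)$-light instance]\label{asm:light}
We know weights $c_i>0$, $i\in L$, such that
\begin{itemize}
\item $c_i\le\delta$ and $\E d_i^2\le c_i^2$ for all $i\in L$;
\item $\langle c,y\rangle\le C$ for all $y\in P$.
\end{itemize}
\end{assumption}

By Cauchy--Schwarz, $\E d_i\le c_i$ and $\E[d_id_{i'}]\le c_ic_{i'}$ for all $i,i'$.

Fix integers $m,q$ and a point $y\in P$. A \emph{$y$-sample} is an array $a=(a_i^j)_{i\in L,j\in[m]}$ of independent entries. The entry $a_i^j$ is a fresh copy of $X_i$ with probability $y_i/m$, and is empty otherwise. We call $a^j=(a_i^j)_{i\in L}$ the $j$-th \emph{block}, and write $a^J=\bigcup_{j\in J}\bigcup_{i\in L}a_i^j$ for $J\subseteq[m]$.

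A \emph{$y$-probe} is a tuple $\omega=(g,B_1,\dots,B_q)$ with independent components. Each $B_r$ is distributed as $b^J$, where $b$ is a $y$-sample and $J$ is an independent uniformly random subset of $[m]$. The \emph{certificate} of a finite list $\mathcal A$ of subsets of $U$ is
\begin{equation}\label{eq:cert}
\cert_\omega(\mathcal A)=\min_{r\in[q]}\Big\{g(B_r)+\sum_{A\in\mathcal A}g(A\mid B_r)\Big\}\ \ge\ g\Big(\bigcup_{A\in\mathcal A}A\Big).
\end{equation}
The inequality holds by monotonicity and submodularity. We regard a $y$-sample as the list of its entries. For such a list, \eqref{eq:cert} can be reversed up to the factor $\gamma$.

\begin{lemma}[self-certification]\label{lem:self}
There are $m$ and $q$, depending only on $\eps$ and $C$, with the following property. For every $y\in P$, a $y$-sample $a$ and an independent $y$-probe $\omega$ satisfy
\[
\Pr\big[\gamma\cert_\omega(a)>g(a^{[m]})+\eps^2\big]\le3\eps.
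\]
\end{lemma}

\subsection{The algorithm \textsc{Imitate}}

With $m$ and $q$ from Lemma~\ref{lem:self}, we set
\begin{gather*}
D_0=60q/\eps^4,\qquad \Lambda=\{0,\dots,D_0\}^q,\qquad D=qD_0,\qquad \rho=\frac{\eps}{3^D|\Lambda|},\\
\delta=\min\Big\{\frac{\rho}{2CD^2},\frac{\eps^6}{128C}\Big\},\qquad K=\frac{16CD^2}{\rho},\qquad
N=\Big\lceil\Big(\frac{8n}{\rho}\Big)^2\Big\rceil,\qquad T=\Big\lceil\Big(\frac{16CK}{\rho}\Big)^2\ln(n+1)\Big\rceil.
\end{gather*}
Only $N$ and $T$ depend on $n$. For a probe $\omega$ and $\lambda\in\Lambda$, define the vector $\ell(\omega,\lambda)\in[0,1]^L$ by
\begin{equation}\label{eq:ell}
\ell_i(\omega,\lambda)=\E_{X_i}\Big[1-\exp\Big(-\sum_{r=1}^q\lambda_r\,g(X_i\mid B_r)\Big)\Big].
\end{equation}
By submodularity, $\ell_i\le Dd_i$. Hence, for any law of the sets $B_r$,
\begin{equation}\label{eq:second}
\E\ell_i^2\le D^2c_i^2.
\end{equation}

Algorithm~\ref{alg:imitate} tries to make $\langle\ell,y\rangle$ agree with $\langle\ell,\mathbf 1_O\rangle$ for a feasible set $O$ that it does not know. In each round it guesses the sign of the difference. The online learner and the rounding step are specified in Appendix~\ref{app:light}.

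\begin{algorithm}[h]
\caption{\textsc{Imitate}}\label{alg:imitate}
\begin{algorithmic}[1]
\REQUIRE a $(C,\delta)$-light instance
\FOR{$t=1,\dots,T$}
\STATE Receive $y_t\in P$ from the online learner.
\STATE Draw a $y_t$-probe $\omega_t$ and a uniformly random $\lambda_t\in\Lambda$.
\STATE Estimate each $\ell_i(\omega_t,\lambda_t)$ by an average $\tilde\ell_{t,i}$ over $N$ copies of $X_i$. Set $\hat\ell_{t,i}=\min\{\tilde\ell_{t,i},Kc_i\}$.
\STATE Draw $s_t\in\{-1,1\}$ uniformly, and give the reward vector $s_t\hat\ell_t$ to the learner.
\ENDFOR
\STATE Let $y=y_t$ for a uniformly random $t\in[T]$.\label{line:pick}
\RETURN the feasible set $I$ obtained from $y$ by swap rounding.
\end{algorithmic}
\end{algorithm}

\subsection{Stochastic dominance via regret bounds}

Fix a feasible set $O\subseteq L$ and let $y^*=\mathbf 1_O$. The \emph{discrepancy} of $y\in P$ is
\[
\disc(y)=\E\,\big|\langle\ell(\omega,\lambda),\,y^*-y\rangle\big|,
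\]
where $\omega$ is a $y$-probe and $\lambda$ is uniform in $\Lambda$. The next three lemmas assume a $(C,\delta)$-light instance. In them, $a$ denotes a $y$-sample, and samples, probes and the outcomes $X_i$ are independent.

\begin{lemma}\label{lem:match}
If $\disc(y)\le\rho$, then for a $y$-probe $\omega$ and every $\phi\in\Phi$,
\[
\E\phi\big(\gamma\cert_\omega((X_i)_{i\in O})\big)\le\E\phi\big(\gamma\cert_\omega(a)\big)+4\eps.
\]
\end{lemma}

\begin{lemma}\label{lem:learn}
The point $y$ chosen in Line~\ref{line:pick} has $\disc(y)\le\rho$ with probability at least $2^{-T-1}$.
\end{lemma}

\begin{lemma}\label{lem:round}
For every $y\in P$, with probability at least $1/2$, the rounded set $I$ satisfies
\[
\E\phi(g(X_I))\ge\E\phi(g(a^{[m]}))-\eps\qquad\text{for all }\phi\in\Phi.
\]
\end{lemma}

\begin{theorem}\label{thm:light}
For fixed $\eps$ and $C$, \textsc{Imitate} runs in polynomial time on $(C,\delta)$-light instances. For each feasible $O$, with probability at least $2^{-T-2}=n^{-O(1)}$, its output $I$ satisfies
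\[
\E\phi(g(X_I))\ge\E\phi(\gamma g(X_O))-10\eps\qquad\text{for all }\phi\in\Phi.
\]
\end{theorem}
\begin{proof}
The events of Lemmas~\ref{lem:learn} and~\ref{lem:round} both occur with probability at least $2^{-T-2}$. In that case,
\begin{align*}
\E\phi(\gamma g(X_O))
&\le\E\phi\big(\gamma\cert_\omega((X_i)_{i\in O})\big) &&\text{by \eqref{eq:cert}}\\
&\le\E\phi\big(\gamma\cert_\omega(a)\big)+4\eps &&\text{by Lemma~\ref{lem:match}}\\
&\le\E\phi(g(a^{[m]}))+9\eps &&\text{by Lemma~\ref{lem:self}, as $\phi$ is $(2/\eps)$-Lipschitz}\\
&\le\E\phi(g(X_I))+10\eps &&\text{by Lemma~\ref{lem:round}.}\qedhere
\end{align*}
\end{proof}

\section{CVaR Maximization with General Independent Items}\label{sec:general}

We now return to the model of Section~\ref{sec:pre}. Define the monotone submodular function
\[
F(S)=\sum_{s=1}^\nu\E f_s(X_S)\in[0,\nu],
\]
and set $\theta=8\nu^2/\eps^2$ and $C=2\theta+1$. Let $\delta$ be the resulting constant from Section~\ref{sec:light}.

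Algorithm~\ref{alg:main} first commits to two \emph{anchor} sets $S_1$ and $S_2$. Given either anchor, the remaining feasible sets have bounded total marginal value. We use two anchors because their outcomes are independent, which turns a bound on the mean of $d_i$ into a bound on its second moment. A feasible set then has only constantly many heavy items, and we guess them.

\begin{algorithm}[h]
\caption{Reduction to a light instance}\label{alg:main}
\begin{algorithmic}[1]
\STATE Let $\hat F$ be the empirical version of $F$ from $O(\nu^2n^3)$ independent draws of $(X_i)_{i\in V}$.
\STATE $S_1\gets\emptyset$, $S_2\gets\emptyset$.
\FOR{$k=1,2$}
\WHILE{a maximum-weight base $B$ of $\mathcal M/(S_1\cup S_2)$, for the weights $\hat F(\{i\}\mid S_k)$, has weight greater than $\theta$}
\STATE Add a uniformly random element of $B$ to $S_k$.
\ENDWHILE
\ENDFOR
\STATE For $i\notin S_1\cup S_2$, set $c_i=\hat F(\{i\}\mid S_1)+\hat F(\{i\}\mid S_2)+1/n$. Call $i$ \emph{heavy} if $c_i>\delta$, and let $L$ be the set of the other items outside $S_1\cup S_2$.
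\STATE Choose $H$ uniformly among the sets of at most $C/\delta$ heavy items that are feasible in $\mathcal M/(S_1\cup S_2)$. Put $S_0=S_1\cup S_2\cup H$.
\STATE Run \textsc{Imitate} on $\mathcal M/S_0$ restricted to $L$, with $g(A)=f_z(X_{S_0}\cup A)$, and obtain $I$.
\RETURN $S_0\cup I$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[anchors]\label{lem:anchor}
Fix a base $O$ of $\mathcal M$. With probability at least $1/2$, all of the following hold.
\begin{enumerate}
\item[(a)] $c_i\ge F(\{i\}\mid S_k)$ for $k=1,2$ and all $i\notin S_1\cup S_2$.
\item[(b)] Every feasible set of $\mathcal M/(S_1\cup S_2)$ has total $c$-weight at most $C$.
\item[(c)] Some $O'\subseteq O$ is feasible in $\mathcal M/(S_1\cup S_2)$ and satisfies $\E[Y(O)-Y(O')]\le\eps^2$.
\end{enumerate}
\end{lemma}

\begin{theorem}[main theorem]\label{thm:main}
For fixed $\eps>0$ and $\nu$, there is a randomized polynomial-time algorithm that outputs a menu of $2^{O(1/\eps)}$ feasible sets with the following property. With probability at least $1-2^{-n}$, for every $O\in\mathcal I$, some set $S$ on the menu satisfies
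\[
Y(S)\ \succeq_\eps\ \Big(1-\frac1e\Big)Y(O).
\]
\end{theorem}

\begin{corollary}\label{cor:risk}
Fix $\nu$ and $\alpha,\eps>0$ with $\alpha+\eps<1$. For each of the following guarantees, we can find in polynomial time a feasible set $S$ that, with high probability, satisfies it for all $O\in\mathcal I$.
\begin{enumerate}
\item[(a)] $\CVaR_\alpha(Y(S))\ge\gamma\CVaR_\alpha(Y(O))-\eps$.
\item[(b)] $\VaR_{\alpha+\eps}(Y(S))\ge\gamma\VaR_\alpha(Y(O))-\eps$.
\item[(c)] $\E u(Y(S))\ge\E u(\gamma Y(O))-\eps$, for a given nondecreasing $1$-Lipschitz function $u$.
\item[(d)] $\CVaR_{\alpha+\eps}(Y(S))\ge(\gamma-\eps)\CVaR_\alpha(Y(O))$. Here the functions $f_s$ take values in $\{0\}\cup[1,f_{\max}]$ instead of $[0,1]$, and the time is polynomial in $n$ and $\log f_{\max}$.
\end{enumerate}
\end{corollary}

\begin{remark}[tightness]\label{rem:tight}
Feige \cite{Feige} proved that, for every $\zeta>0$, it is NP-hard to distinguish whether some $k$ sets of a given family cover all elements, or every $k$ sets cover at most a $(\gamma+\zeta)$-fraction of them.

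With deterministic items, $\CVaR_\alpha(Y(S))=Y(S)$. So the ratio $\gamma$ cannot be improved unless $\mathrm{NP}\subseteq\mathrm{BPP}$, even for $\nu=1$. For unbounded $\nu$, let $z$ be a uniformly random element and let $Y(S)$ indicate whether $S$ covers $z$. For $\alpha<1/e$, it is then NP-hard to tell whether the optimal CVaR is $1$ or $0$. This is the obstacle found by Maehara \cite{Maehara}.

Finally, sample access forces some slack, either additive as in (a) or in the risk level as in (d). Suppose we must choose one of two items with values in $\{0,1\}$ and success probabilities $1-\alpha+\zeta$ and $1-\alpha$. Their CVaRs are $\zeta/\alpha$ and $0$, but telling them apart takes $\Omega(\zeta^{-2})$ samples.
\end{remark}

\section{CVaR Maximization of Influence Spread}\label{sec:im}

In the independent cascade model \cite{KKT}, each arc of a directed graph on $n$ vertices is \emph{live} independently with a given probability. Let $R(S)$ be the set of vertices reachable from $S$ along live arcs, and let $Y(S)=|R(S)|$. A seed set is feasible if it consists of at most $k\ge1$ vertices from a given nonempty candidate set.

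The sets $R(\{v\})$ are correlated, so Theorem~\ref{thm:main} does not apply. We use the following form of the van den Berg--Kahn inequality \cite{vdBK,vdBHK} instead.

\begin{lemma}\label{lem:entropic}
For every $\lambda>0$, the function $\Psi_\lambda(S)=-\ln\E e^{-\lambda Y(S)}$ is monotone submodular, and $\Psi_\lambda(\emptyset)=0$.
\end{lemma}

Thus the greedy algorithm maximizes the entropic risk $\Psi_\lambda/\lambda$ within the factor $\gamma$ whenever this function can be estimated. The factor $\gamma$ then appears in the exponent of a tail probability, and this loss is necessary.

\begin{theorem}\label{thm:im}
Fix $\alpha,\beta\in(0,1)$, and let $\mathrm{OPT}_\alpha$ be the maximum of $\CVaR_\alpha(Y(O))$ over feasible seed sets $O$.
\begin{enumerate}
\item[(a)] If $\beta>\alpha^{1-1/e}$, there are a constant $c(\alpha,\beta)>0$ and a polynomial-time algorithm that finds, with high probability, a feasible $S$ with $\CVaR_\beta(Y(S))\ge c(\alpha,\beta)\,\mathrm{OPT}_\alpha$.
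\item[(b)] If $\beta<\alpha^{1-1/e}$ and $\zeta\in(0,1)$, no randomized polynomial-time algorithm finds a feasible $S$ with $\CVaR_\beta(Y(S))\ge n^{-1+\zeta}\,\mathrm{OPT}_\alpha$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{enumerate}
\end{theorem}

\section{Conclusion}

For independent items, risk aversion costs nothing in the approximation ratio and requires no portfolio. The ratio $1-1/e$ can be attained by a single feasible set for the whole distribution of its value, up to any fixed error. For independent cascades, a single set suffices once the risk level is relaxed from $\alpha$ to any level above $\alpha^{1-1/e}$. We leave open whether Corollary~\ref{cor:risk}(a) can be achieved in time polynomial in $n$, $1/\alpha$ and $1/\eps$.

\begin{thebibliography}{99}\small
\bibitem{AD} R. Ahlswede and D. E. Daykin. An inequality for the weights of two families of sets, their unions and intersections. \emph{Z. Wahrsch. Verw. Gebiete}, 43, 1978.
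\bibitem{AN} A. Asadpour and H. Nazerzadeh. Maximizing stochastic monotone submodular functions. \emph{Management Science}, 62, 2016.
\bibitem{vdBHK} J. van den Berg, O. H\"aggstr\"om and J. Kahn. Some conditional correlation inequalities for percolation and related processes. \emph{Random Structures \& Algorithms}, 29, 2006.
\bibitem{vdBK} J. van den Berg and J. Kahn. A correlation inequality for connection events in percolation. \emph{Annals of Probability}, 29, 2001.
\bibitem{BK} A. Bhalgat and S. Khanna. A utility equivalence theorem for concave functions. In \emph{IPCO}, 2014.
\bibitem{Brualdi} R. A. Brualdi. Comments on bases in dependence structures. \emph{Bull. Austral. Math. Soc.}, 1, 1969.
\bibitem{BFNS} N. Buchbinder, M. Feldman, J. Naor and R. Schwartz. Submodular maximization with cardinality constraints. In \emph{SODA}, 2014.
\bibitem{CCPV} G. Calinescu, C. Chekuri, M. P\'al and J. Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.}, 40, 2011.
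\bibitem{CVZ} C. Chekuri, J. Vondr\'ak and R. Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. In \emph{FOCS}, 2010.
\bibitem{Doerr} B. Doerr, C. Doerr, A. Neumann, F. Neumann and A. M. Sutton. Optimization of chance-constrained submodular functions. In \emph{AAAI}, 2020.
\bibitem{Erdos} P. Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2, 1964.
\bibitem{Feige} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45, 1998.
\bibitem{FW} Y. Filmus and J. Ward. Monotone submodular maximization over a matroid via non-oblivious local search. \emph{SIAM J. Comput.}, 43, 2014.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{KKT} D. Kempe, J. Kleinberg and \'E. Tardos. Maximizing the spread of influence through a social network. In \emph{KDD}, 2003.
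\bibitem{LD} J. Li and A. Deshpande. Maximizing expected utility for stochastic combinatorial optimization problems. In \emph{FOCS}, 2011.
\bibitem{LY} J. Li and W. Yuan. Stochastic combinatorial optimization via Poisson approximation. In \emph{STOC}, 2013.
\bibitem{Maehara} T. Maehara. Risk averse submodular utility maximization. \emph{Operations Research Letters}, 43, 2015.
\bibitem{NWF} G. L. Nemhauser, L. A. Wolsey and M. L. Fisher. An analysis of approximations for maximizing submodular set functions---I. \emph{Math. Programming}, 14, 1978.
\bibitem{OY} N. Ohsaka and Y. Yoshida. Portfolio optimization for influence spread. In \emph{WWW}, 2017.
\bibitem{RU} R. T. Rockafellar and S. Uryasev. Optimization of conditional value-at-risk. \emph{Journal of Risk}, 2, 2000.
\bibitem{SS} S. Shalev-Shwartz. Online learning and online convex optimization. \emph{Foundations and Trends in Machine Learning}, 4, 2012.
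\bibitem{SY} T. Soma and Y. Yoshida. Online risk-averse submodular maximization. In \emph{IJCAI}, 2021. arXiv:2105.09838.
\bibitem{TTV} L. Trevisan, M. Tulsiani and S. Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. In \emph{CCC}, 2009.
\bibitem{Wilder} B. Wilder. Risk-sensitive submodular optimization. In \emph{AAAI}, 2018.
\bibitem{WK} H.-H. Wu and S. K\"u\c{c}\"ukyavuz. An exact method for constrained maximization of the conditional value-at-risk of a class of stochastic submodular functions. arXiv:1903.08318, 2019.
\bibitem{Zhang} Q. Zhang, Z. Deng, Z. Chen, H. Hu and Y. Yang. Stochastic continuous submodular maximization: Boosting via non-oblivious function. In \emph{ICML}, 2022.
\bibitem{ZT} L. Zhou and P. Tokekar. An approximation algorithm for risk-averse submodular optimization. In \emph{WAFR}, 2018. arXiv:1807.09358.
\end{thebibliography}

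\appendix

\section{Proof of Lemma~\ref{lem:self}}

Set
\[
m=\Big\lceil\frac{4C}{\eps^3}\Big\rceil,\quad \xi=\frac{\eps^2}{2(m+1)},\quad \kappa=2^m\Big(\frac2\xi+1\Big)^{m+1},\quad
p_0=\Big(\frac\eps\kappa\Big)^{2^m},\quad q=\Big\lceil\frac{2^m}{p_0}\ln\frac1\eps\Big\rceil.
\]
Write $J-j$ for $J\setminus\{j\}$. For $J\subseteq[m]$ and any $j\in[m]$, define
\[
\sigma_j(a,J)=\sum_{i\in L}g(a_i^j\mid a^{J-j})\ \ge\ g(a^{\{j\}}\mid a^{J-j}).
\]

\paragraph{Step 1: a good set inside the sample.}
Fix $g$ and $a$. Let $J_p$ contain each $j\in[m]$ independently with probability $p$, and let $G(p)=\E g(a^{J_p})$. Then $G'(p)=\sum_j\E g(a^{\{j\}}\mid a^{J_p-j})$, and
\[
\int_0^1e^{p-1}\big(G(p)+G'(p)\big)\,dp=G(1)-G(0)/e\le g(a^{[m]}).
\]
Let $\mu$ be the law of $J_p$ when $p\in[0,1]$ has density $e^{p-1}/\gamma$. Define
\[
\Delta(g,a)=\E_{J\sim\mu}\sum_{j=1}^m\Big[\sigma_j(a,J)-g(a^{\{j\}}\mid a^{J-j})\Big]\ge0.
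\]
Averaging over $\mu$ shows that some $J\subseteq[m]$ satisfies
\begin{equation}\label{eq:inside}
g(a^J)+\sum_{j=1}^m\sigma_j(a,J)\le\frac{g(a^{[m]})}{\gamma}+\Delta(g,a).
\end{equation}

\paragraph{Step 2: the error $\Delta$ is small.}
Now let $g$ and $a$ be random. For $0\le s\le m$, let $\psi_s=\sum_iy_i\,\E g(X_i\mid a^{[s]})$, where $X_i$ is a fresh copy. By submodularity and Assumption~\ref{asm:light},
\[
C\ge\psi_0\ge\psi_1\ge\dots\ge\psi_m\ge0.
\]
Suppose $|J-j|=s$. The blocks are independent and identically distributed, so $\E\sigma_j(a,J)=\psi_s/m$. Order $L$ and add the entries of block $j$ one at a time. This gives
\[
\E g(a^{\{j\}}\mid a^{J-j})
=\sum_i\frac{y_i}{m}\,\E g\Big(X_i\,\Big|\,a^{J-j}\cup\bigcup_{i'<i}a^j_{i'}\Big)
\ge\sum_i\frac{y_i}{m}\,\E g\big(X_i\mid a^{J\cup\{j\}}\big)=\frac{\psi_{s+1}}m.
\]
For each $j$ and each $0\le s\le m-1$,
\[
\Pr_{J\sim\mu}[|J-j|=s]\le\frac1\gamma\int_0^1\binom{m-1}{s}p^s(1-p)^{m-1-s}\,dp=\frac1{\gamma m}.
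\]
Therefore
\[
\E\Delta\le m\sum_{s=0}^{m-1}\frac1{\gamma m}\cdot\frac{\psi_s-\psi_{s+1}}{m}\le\frac{C}{\gamma m}\le\frac{\eps^3}2.
\]
Call $a$ \emph{good} for $g$ if $\Delta(g,a)\le\eps^2/2$. By Markov's inequality, $a$ is good with probability at least $1-\eps$.

\paragraph{Step 3: a twin supplies a good set.}
From now on, fix $g$. For each good $a$, fix a set $J=J(a)$ satisfying \eqref{eq:inside}. The $m+1$ terms on the left of \eqref{eq:inside} are nonnegative and sum to at most $1/\gamma+\eps^2/2\le2$. The \emph{color} of $a$ consists of $J(a)$ and these $m+1$ numbers, each rounded down to a multiple of $\xi$. There are at most $\kappa$ colors.

A \emph{mixture} of two samples $a$ and $b$ is an array whose $j$-th block is either $a^j$ or $b^j$, for each $j$. We call $b$ a \emph{twin} of a good sample $a$ if all $2^m$ mixtures are good and have the color of $a$.

Let $b$ be a twin of $a$, and let $J=J(a)$. Since $b$ is itself a mixture, $g(b^J)\le g(a^J)+\xi$. Let $b^{(j)}$ be the mixture that takes block $j$ from $a$ and all other blocks from $b$. Then
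\[
\sum_ig(a_i^j\mid b^J)\le\sum_ig(a_i^j\mid b^{J-j})=\sigma_j(b^{(j)},J)\le\sigma_j(a,J)+\xi.
\]
Summing over $j$ and using \eqref{eq:inside}, we obtain
\begin{equation}\label{eq:twin}
g(b^J)+\sum_{i,j}g(a_i^j\mid b^J)\le\frac{g(a^{[m]})}{\gamma}+\frac{\eps^2}{2}+(m+1)\xi=\frac{g(a^{[m]})}{\gamma}+\eps^2.
\end{equation}

\paragraph{Step 4: most samples have many twins.}
For independent $y$-samples $a,b$ and any set $\mathcal E$ of arrays,
\begin{equation}\label{eq:box}
\Pr[\text{all mixtures of $a$ and $b$ lie in }\mathcal E]\ge\Pr[a\in\mathcal E]^{2^m}.
\end{equation}
Indeed, if $x$ is independent of the two blocks $a^j$ and $b^j$, then for any function $h\ge0$,
\[
\E\big[h(x,a^j)h(x,b^j)\big]=\E_x\big(\E_{a^j}h(x,a^j)\big)^2\ge\big(\E h(x,a^j)\big)^2.
\]
Starting from the indicator of $\mathcal E$ and applying this for $j=1,\dots,m$ in turn gives \eqref{eq:box}.

For good $a$, let $p(a)$ be the probability that an independent $y$-sample is a twin of $a$. Fix a color, and let $\mathcal E$ be the set of good samples of that color with $p(a)<p_0$. The left side of \eqref{eq:box} is at most $\E[\mathbf 1_{\mathcal E}(a)\,p(a)]\le p_0$. Hence $\Pr[a\in\mathcal E]\le\eps/\kappa$. Summing over the colors, the probability that $a$ is good and $p(a)<p_0$ is at most $\eps$.

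Finally, suppose that $a$ is good and $p(a)\ge p_0$. Each $B_r$ independently has the form $b^{J(a)}$ for a twin $b$ with probability at least $2^{-m}p_0$. By the choice of $q$, this happens for some $r$ with probability at least $1-\eps$. In that case \eqref{eq:twin} gives $\gamma\cert_\omega(a)\le g(a^{[m]})+\eps^2$. The three failure probabilities sum to at most $3\eps$. \qed

\section{Analysis of \textsc{Imitate}}\label{app:light}

\subsection{Proof of Lemma~\ref{lem:match}}

Fix $\phi$ and condition on $\omega$. For a list $\mathcal A$, let $W(\mathcal A)$ be the vector with coordinates $W_r(\mathcal A)=\sum_{A\in\mathcal A}g(A\mid B_r)$. Define $\Gamma:[0,1]^q\to[0,1]$ by
\[
\Gamma(x)=\phi\Big(\gamma\min_r\big\{g(B_r)-\ln\max\{x_r,e^{-2}\}\big\}\Big).
\]
Since $2\gamma>1$ and $\phi=1$ on $[1,\infty)$, we have $\phi(\gamma\cert_\omega(\mathcal A))=\Gamma(e^{-W_1(\mathcal A)},\dots,e^{-W_q(\mathcal A)})$.

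The function $\Gamma$ is $(15/\eps)$-Lipschitz in the Euclidean norm, as $2e^2<15$. Its Bernstein polynomial is $x\mapsto\E\Gamma(Z/D_0)$, where the $Z_r\sim\mathrm{Bin}(D_0,x_r)$ are independent. This polynomial differs from $\Gamma$ by at most $(15/\eps)\sqrt{q/(4D_0)}\le\eps$. Its exponent vectors lie in $\Lambda$, and the absolute values of its coefficients sum to at most
\[
\Big(\sum_{k=0}^{D_0}\binom{D_0}{k}2^{D_0-k}\Big)^q=3^D.
\]
Hence there are coefficients $t_\lambda$ with $|t_\lambda|\le3^D$, depending only on $\phi$ and $\omega$, such that for all $\mathcal A$,
\begin{equation}\label{eq:poly}
\Big|\phi(\gamma\cert_\omega(\mathcal A))-\sum_{\lambda\in\Lambda}t_\lambda e^{-\langle\lambda,W(\mathcal A)\rangle}\Big|\le\eps.
\end{equation}

Write $\ell=\ell(\omega,\lambda)$. By independence and \eqref{eq:ell}, the conditional expectation of $e^{-\langle\lambda,W(\mathcal A)\rangle}$ is
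\[
\prod_{i\in O}(1-\ell_i)\quad\text{for }\mathcal A=(X_i)_{i\in O},\qquad\text{and}\qquad
\prod_{i\in L}\Big(1-\frac{y_i\ell_i}{m}\Big)^m\quad\text{for }\mathcal A=a.
\]
For numbers $p_k\in[0,1]$, we have $|\prod_k(1-p_k)-e^{-\sum_kp_k}|\le\sum_kp_k^2$. So the two products differ by at most
\[
|\langle\ell,y^*-y\rangle|+\sum_i(y_i^*+y_i)\ell_i^2.
\]
By \eqref{eq:second} and Assumption~\ref{asm:light}, the expectation of the last sum over $\omega$ is at most $2CD^2\delta\le\rho$. Using \eqref{eq:poly} for both lists, we conclude that the two expectations in the lemma differ by at most $2\eps+3^D|\Lambda|(\disc(y)+\rho)\le4\eps$. \qed

\subsection{The online learner and the proof of Lemma~\ref{lem:learn}}

Map $y\in P$ to the vector $w$ with $w_i=c_iy_i/C$ for $i\in L$ and $w_0=1-\sum_{i\in L}w_i$. By Assumption~\ref{asm:light}, this affine map is a bijection from $P$ onto a convex subset of a probability simplex with at most $n+1$ coordinates. The reward $\langle s_t\hat\ell_t,y\rangle$ is a linear function of $w$ with coefficients in $[-CK,CK]$.

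The learner runs Follow the Regularized Leader with the entropy regularizer on this set. With learning rate $\eta$, its regret on every reward sequence is at most $\ln(n+1)/\eta+\eta T(CK)^2$ \cite[Theorem~2.11]{SS}. The best choice of $\eta$ gives $2CK\sqrt{T\ln(n+1)}$.

Each iterate maximizes a strongly concave function over an affine image of a matroid polytope. A feasible point within $\ell_1$-distance $1/T$ of the maximizer can therefore be found in polynomial time \cite{GLS}. Using such points adds at most $CK$ to the regret. Hence, for every reward sequence,
\begin{equation}\label{eq:regret}
\frac1T\sum_{t=1}^T\langle s_t\hat\ell_t,\,y^*-y_t\rangle\le4CK\sqrt{\frac{\ln(n+1)}T}\le\frac\rho4.
\end{equation}

Consider first a \emph{guided} run, in which $s_t$ is the sign of $\langle\hat\ell_t,y^*-y_t\rangle$, with $s_t=1$ in case of a tie. Then the summands in \eqref{eq:regret} equal $|\langle\hat\ell_t,y^*-y_t\rangle|$. Let $\ell_t=\ell(\omega_t,\lambda_t)$. We have
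\[
|\hat\ell_{t,i}-\ell_{t,i}|\le|\tilde\ell_{t,i}-\ell_{t,i}|+[\ell_{t,i}-Kc_i]_+\le|\tilde\ell_{t,i}-\ell_{t,i}|+\frac{\ell_{t,i}^2}{Kc_i}.
\]
Condition on the rounds before $t$, which determine $y_t$. By \eqref{eq:second}, the right side has expectation at most $N^{-1/2}+D^2c_i/K$. Since $|y^*_i-y_{t,i}|\le\min\{1,y_i^*+y_{t,i}\}$, we get
\[
\E\big|\langle\hat\ell_t-\ell_t,\,y^*-y_t\rangle\big|\le\frac n{\sqrt N}+\frac{2CD^2}{K}\le\frac\rho4.
\]
Under the same conditioning, $\E|\langle\ell_t,y^*-y_t\rangle|=\disc(y_t)$. Together with \eqref{eq:regret}, this yields $\frac1T\sum_t\E\disc(y_t)\le\rho/2$. By Markov's inequality, the guided run chooses a point with $\disc(y)\le\rho$ with probability at least $1/2$.

Now fix all random choices of the algorithm except the signs. They determine the sign sequence of the guided run. The actual signs are independent of these choices and uniform, so they equal that sequence with probability $2^{-T}$. In that case the two runs coincide. \qed

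\subsection{The rounding step and the proof of Lemma~\ref{lem:round}}

Replace each item by $m$ parallel copies in the matroid. A copy $k$ of item $i$ has an independent outcome $X_k$ with the law of $X_i$, and we put $c_k=c_i$ and $d_k=d_i$. The point $x^0$ with $x^0_k=y_i/m$ lies in the polytope of the new matroid. A feasible set contains at most one copy of each item. It therefore corresponds to a feasible set $I$ of original items whose value has the same law.

Apply randomized swap rounding \cite{CVZ} to $x^0$, after padding to a base polytope with dummy elements that have empty outcomes and weight $0$. In polynomial time, it produces a martingale $x^0,x^1,\dots$ that ends at the indicator vector of a feasible set. Each nonzero increment $\xi^t=x^{t+1}-x^t$ has two nonzero coordinates, of opposite signs.

Fix $\phi\in\Phi$. Let $G(x)=\E\phi(g(X_{R(x)}))$, where $R(x)$ contains each copy $k$ independently with probability $x_k$. Then $G$ is multilinear, $G(x^0)=\E\phi(g(a^{[m]}))$, and the final value of $G$ is $\E\phi(g(X_I))$. We claim that for $k\ne l$,
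\begin{equation}\label{eq:deriv}
0\le\partial_kG\le\frac{2c_k}{\eps},\qquad \partial_k\partial_lG\le\frac{6c_kc_l}{\eps^2}.
\end{equation}
The first bound holds because $\phi$ is nondecreasing and $(2/\eps)$-Lipschitz, and $\E d_k\le c_k$.

For the second bound, let $A$ be the union of the outcomes of the selected copies other than $k$ and $l$. Put $v=g(A)$, $p=g(X_k\mid A)$ and $p'=g(X_l\mid A)$. Since $g(A\cup X_k\cup X_l)\le v+p+p'$,
\[
\partial_k\partial_lG\le\E\big[\phi(v+p+p')-\phi(v+p)-\phi(v+p')+\phi(v)\big]\le\frac6{\eps^2}\E[pp']\le\frac6{\eps^2}\E[d_kd_l].
\]
In the last step we used $p\le g(X_k\mid\emptyset)$, $p'\le g(X_l\mid\emptyset)$, and the independence of $X_k$ and $X_l$ given $g$. This proves \eqref{eq:deriv}.

Suppose step $t$ changes the coordinates $k$ and $l$. By multilinearity, \eqref{eq:deriv} and $\xi_k^t\xi_l^t\le0$,
\begin{align*}
G(x^{t+1})-G(x^t)&=\langle\nabla G(x^t),\xi^t\rangle+\partial_k\partial_lG(x^t)\,\xi^t_k\xi^t_l\\
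&\ge\langle\nabla G(x^t),\xi^t\rangle-\frac3{\eps^2}\big((c_k\xi_k^t)^2+(c_l\xi_l^t)^2\big).
\end{align*}
Let $Q=\sum_t\sum_k(c_k\xi^t_k)^2$ and $M=\sum_t\langle\nabla G(x^t),\xi^t\rangle$. Martingale increments are orthogonal, so
\[
\E Q=\sum_kc_k^2x_k^0(1-x_k^0)\le\delta C,\qquad \E M^2\le\frac{8}{\eps^2}\E Q\le\frac{8\delta C}{\eps^2}.
\]
The total decrease of $G$ is at most $|M|+3Q/\eps^2$. As $\delta\le\eps^6/(128C)$, this nonnegative quantity has expectation at most
\[
\frac{\sqrt{8\delta C}}{\eps}+\frac{3\delta C}{\eps^2}\le\frac{\eps^2}2.
\]
So the decrease exceeds $\eps$ with probability at most $\eps/2$. A union bound over the $1/\eps$ functions in $\Phi$ completes the proof. \qed

\section{Proofs for Section~\ref{sec:general}}

\subsection{Proof of Lemma~\ref{lem:anchor}}

The function $\hat F$ is monotone submodular with values in $[0,\nu]$. By Hoeffding's inequality and a union bound over all $2^n$ sets, $|\hat F-F|\le1/(2n)$ everywhere with probability at least $3/4$. This implies (a).

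When phase $k$ ends, every feasible set of the current contraction has weight at most $\theta$ for the weights $\hat F(\{i\}\mid S_k)$. This remains true after further contractions. So every feasible set of the final contraction has $c$-weight at most $2\theta+1=C$, which is (b).

For (c), condition on $\hat F$. We maintain a base $O'\subseteq O$ of the current contraction, starting with $O'=O$. Consider a step in which this contraction has rank $r$. By Brualdi's theorem \cite{Brualdi}, there is a bijection $\pi:B\to O'$, fixing $B\cap O'$, such that $(O'\setminus\{\pi(i)\})\cup\{i\}$ is a base for each $i\in B$. When the algorithm picks $i$, we delete $\pi(i)$ from $O'$. The result is a base of the new contraction.

The deleted element is uniform in $O'$. By submodularity, the expected decrease of $F(O')$ in this step is at most $F(O')/r\le\nu/r$. The expected increase of $\hat F(S_k)$ in the same step is at least $\theta/r$. Since $\hat F(S_k)$ increases by at most $\nu$ in total, the sum of $1/r$ over the steps of one phase has expectation at most $\nu/\theta$.

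Over both phases, the expectation of $F(O)-F(O')$ is thus at most $2\nu^2/\theta=\eps^2/4$. By Markov's inequality, $F(O)-F(O')\le\eps^2$ with probability at least $3/4$. As $O'\subseteq O$, we have $\E[Y(O)-Y(O')]\le F(O)-F(O')$. This proves (c), and (a)--(c) hold together with probability at least $1/2$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We prove the theorem with error $15\eps$. The statement follows by rescaling $\eps$. By monotonicity, it suffices to treat bases $O$.

\paragraph{One run.}
Fix a base $O$, and suppose that the conclusions of Lemma~\ref{lem:anchor} hold. By (b), the set $O'$ has at most $C/\delta$ heavy items. So $H$ equals the set of heavy items of $O'$ with probability at least $(n+1)^{-C/\delta}$. Suppose it does.

We check that the instance passed to \textsc{Imitate} is $(C,\delta)$-light. The function $g$ depends only on $z$ and $X_{S_0}$, so it is independent of the items in $L$. The bounds $c_i\le\delta$ and $\langle c,y\rangle\le C$ hold by the definition of $L$ and by (b). For the second moment, condition on $z=s$. For $k=1,2$, submodularity gives
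\[
0\le d_i\le d_i^{(k)}:=\E\big[f_s(X_i\mid X_{S_k})\,\big|\,X_{S_k}\big].
\]
The anchors are disjoint, so $d_i^{(1)}$ and $d_i^{(2)}$ are independent. By (a), $\E d_i^{(k)}\le F(\{i\}\mid S_k)\le c_i$. Hence
\[
\E[d_i^2\mid z=s]\le\E\big[d_i^{(1)}d_i^{(2)}\big]\le c_i^2,
\]
as required.

The set $O'\setminus H$ is feasible in the light instance, and $g(X_{O'\setminus H})\ge Y(O')$. The output $S=S_0\cup I$ is feasible in $\mathcal M$, and $Y(S)=g(X_I)$. By Theorem~\ref{thm:light} and (c), with probability at least $2^{-T-2}$,
\[
\E\phi(Y(S))\ge\E\phi(\gamma Y(O'))-10\eps\ge\E\phi(\gamma Y(O))-12\eps\qquad\text{for all }\phi\in\Phi.
\]
Lemma~\ref{lem:test} then gives $Y(S)\succeq_{12\eps}\gamma Y(O)$. In total, one run of Algorithm~\ref{alg:main} succeeds for $O$ with probability at least $p=(n+1)^{-C/\delta}2^{-T-3}=n^{-O(1)}$.

\paragraph{The menu.}
Perform $\lceil3n/p\rceil$ independent runs. The probability that all of them fail for some base is at most $2^ne^{-3n}\le2^{-n-1}$.

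For each output $S$, estimate the numbers $\Pr[Y(S)\ge j\eps]$, $j\in[1/\eps]$, from a common set of polynomially many samples. With probability at least $1-2^{-n-1}$, all estimates are within $\eps$. Round them down to multiples of $\eps$, and keep one set for each vector that occurs. These vectors are nonincreasing in $j$, so at most $\binom{2/\eps}{1/\eps}\le4^{1/\eps}$ sets are kept.

If $S$ and $S'$ have the same vector, their tail probabilities at each grid point differ by at most $3\eps$. Thus $Y(S')\succeq_{3\eps}Y(S)$, and the total error is $15\eps$. \qed

\subsection{Proof of Corollary~\ref{cor:risk}}

Let $Y\succeq_\eta Y'$ with $Y,Y'\in[0,1]$. Let $u$ be nondecreasing and $1$-Lipschitz on $[0,1]$, and extend it as a constant beyond $1$. Then
\[
\E u(Y)+\eta\ge\E u(Y+\eta)=u(0)+\int_0^1u'(t)\Pr[Y+\eta\ge t]\,dt\ge\E u(Y')-\eta.
\]
Taking $u(x)=-[\tau-x]_+$ in this inequality and using \eqref{eq:cvar}, we get $\CVaR_\alpha(Y)\ge\CVaR_\alpha(Y')-2\eta/\alpha$. Directly from the definition, we also get $\VaR_{\alpha+\eta}(Y)\ge\VaR_\alpha(Y')-\eta$. Both risk measures are positively homogeneous.

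Apply Theorem~\ref{thm:main} with error $\eta=\alpha\eps/6$. For each $S$ on the menu, sample an empirical law $\hat Y(S)$ whose distribution function is uniformly within $\eta$ of the true one. Then $Y(S)\succeq_\eta\hat Y(S)$ for every $S$ on the menu. Moreover, for every $O$, some such $S$ has $\hat Y(S)\succeq_{2\eta}\gamma Y(O)$. Return the set whose empirical law maximizes $\CVaR_\alpha$, $\VaR_{\alpha+2\eta}$, or the expectation of $u$, respectively. The three inequalities above give (a), (b) and (c).

For (d), let $O$ be optimal, and put $v=\CVaR_\alpha(Y(O))$, $\tau=\VaR_\alpha(Y(O))$ and $\beta=\alpha+\eps$. We may assume $v>0$ and $\eps<\gamma$. Then $\tau\ge v$ is a nonzero value of $Y(O)$, so $\tau\in[1,f_{\max}]$.

For each power of two $b\in[1,2f_{\max}]$, consider the instance with the monotone submodular functions $\min\{f_s,b\}/b$. Denote its values by $Y_b$. Apply (a) to it at level $\beta$ with error $\eps^2/4$, and obtain $S_b$. By sampling, compute a lower bound on $b\CVaR_\beta(Y_b(S_b))$ that is within $\eps^2b/4$ of this value. It is also a lower bound on $\CVaR_\beta(Y(S_b))$. Return the set with the largest lower bound.

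For the value $b\in[\tau,2\tau)$, formula \eqref{eq:cvar} gives
\[
b\CVaR_\beta(Y_b(O))\ge\tau-\frac1\beta\E[\tau-Y(O)]_+=\frac{\alpha v+\eps\tau}{\beta}\ge w:=\max\{v,\eps\tau\}.
\]
So the lower bound for this $b$ is at least $\gamma w-\eps^2b/2\ge(\gamma-\eps)w\ge(\gamma-\eps)v$. \qed

\section{Proofs for Section~\ref{sec:im}}

\subsection{Proof of Lemma~\ref{lem:entropic}}

We follow the induction of \cite{vdBK}. Let $Q(S)=\E e^{-\lambda|R(S)|}$. Clearly $Q$ is nonincreasing and $Q(\emptyset)=1$. We show
\[
Q(A)Q(B)\le Q(A\cup B)Q(A\cap B)
\]
by induction on the number of vertices.

Suppose $A\cap B=\emptyset$. We have $|R(A\cup B)|\le|R(A)|+|R(B)|$. Both $e^{-\lambda|R(A)|}$ and $e^{-\lambda|R(B)|}$ are decreasing functions of the independent arc states, so they are positively correlated by Harris's inequality. This gives $Q(A\cup B)\ge Q(A)Q(B)$.

Otherwise, pick $v\in A\cap B$. Let $Q'$ be the corresponding function for the graph without $v$. Let $\pi$ be the law of the set of other vertices that $v$ reaches by one live arc. It is a product measure. For $S\ni v$,
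\[
Q(S)=e^{-\lambda}\sum_Zh_S(Z),\qquad\text{where } h_S(Z)=\pi(Z)\,Q'\big((S\setminus\{v\})\cup Z\big).
\]
We have $\pi(Z)\pi(Z')=\pi(Z\cup Z')\pi(Z\cap Z')$ and $(A\cup Z)\cap(B\cup Z')\supseteq(A\cap B)\cup(Z\cap Z')$. So the induction hypothesis and the monotonicity of $Q'$ give
\[
h_A(Z)\,h_B(Z')\le h_{A\cup B}(Z\cup Z')\,h_{A\cap B}(Z\cap Z')\qquad\text{for all }Z,Z'.
\]
By the four functions theorem \cite{AD}, this pointwise inequality implies the same inequality for the four sums. \qed

\subsection{Proof of Theorem~\ref{thm:im}}

\paragraph{(a)}
Choose constants $\Theta,\eta>0$ with $\beta':=e^{3\eta}(\alpha+e^{-\Theta})^\gamma<\beta$. Put $b=-\gamma\ln(\alpha+e^{-\Theta})$.

For each $\tau\in[n]$, let $\bar\Psi_\tau=\min\{\Psi_{\Theta/\tau},\ln(1/\alpha)\}$. This function is monotone submodular by Lemma~\ref{lem:entropic}. It equals $-\ln\max\{\E e^{-\Theta Y(S)/\tau},\alpha\}$, so polynomially many samples estimate each value within $\eta/(2k)$ with high probability. Run the greedy algorithm with these estimates. Each step loses at most $\eta/k$ against the best marginal value. By the standard analysis \cite{NWF}, the result $S_\tau$ satisfies
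\[
\bar\Psi_\tau(S_\tau)\ge\gamma\max_O\bar\Psi_\tau(O)-\eta.
\]
Return $S_\tau$ for the largest $\tau$ whose estimate of $\bar\Psi_\tau(S_\tau)$ is at least $b-2\eta$.

Let $O$ maximize $\tau^*=\VaR_\alpha(Y(O))$. Then $\tau^*\in[n]$ and $\tau^*\ge\mathrm{OPT}_\alpha$. Since $\E e^{-\Theta Y(O)/\tau^*}\le\alpha+e^{-\Theta}$, the value $\tau^*$ passes the test. So the returned set $S=S_\tau$ has $\tau\ge\tau^*$ and
\[
\E e^{-\Theta Y(S)/\tau}\le e^{-b+3\eta}=\beta'.
\]
Use $t=\tau/\Theta$ as the threshold in \eqref{eq:cvar}. As $[t-x]_+\le te^{-x/t}$ for $x\ge0$,
\[
\CVaR_\beta(Y(S))\ge t\Big(1-\frac{\beta'}\beta\Big)\ge\frac{1-\beta'/\beta}{\Theta}\,\mathrm{OPT}_\alpha.
\]

\paragraph{(b)}
Choose constants $0<\alpha''<\alpha'<\alpha$ and $\eta>0$ with $(\alpha'')^{\gamma+\eta}>\beta$. Take an instance of Feige's problem (Remark~\ref{rem:tight}) with gap $\gamma+\eta$. Let $M$ be its number of elements, and let $n_0$ be its total number of sets and elements. Choose a rational $p$ with $O(\log M)$ bits such that $(1-p)^M\in[\alpha'',\alpha']$.

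Create a vertex for each set and for each element, a hub, and $n_1=n_0^{\lceil2/\zeta\rceil}$ leaves. Each set has an arc of probability $1$ to each of its elements. Each element has an arc of probability $p$ to the hub. The hub has an arc of probability $1$ to each leaf. The candidates are the set vertices.

If some $k$ sets cover all elements, they miss the hub with probability at most $\alpha'$. Then $\mathrm{OPT}_\alpha\ge(1-\alpha'/\alpha)n_1$, and so $n^{-1+\zeta}\mathrm{OPT}_\alpha=\Omega(n_0^2)$.

On the other hand, a seed set $S$ that covers at most $(\gamma+\eta)M$ elements misses the hub with probability at least $(\alpha'')^{\gamma+\eta}>\beta$. Hence $\CVaR_\beta(Y(S))\le n_0$.

For large $n_0$, an algorithm as in (b) must therefore cover more than $(\gamma+\eta)M$ elements whenever a full cover exists. Counting the elements covered by its output decides Feige's problem. \qed

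\end{document}
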